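\documentclass[prd,aps,onecolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cT}{{\cal T}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{Complete one-loop $T$ parameter of the composite two-Higgs doublet model\\ from dilaton effective field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the one-loop electroweak parameter $T$ of the composite two-Higgs-doublet model (2HDM) of Appelquist, Ingoldby and Piai, retaining all $63$ pseudo-Nambu-Goldstone bosons and the dilaton. At zeroth order in the hypercharge coupling the result is finite, has no counterterm, and is independent of the dilaton sector. We give it exactly in the misalignment angle $\theta$ and in the two parameters $\kappa$ and $\lambda$ of the potential. The heavy states, omitted from the earlier inert-doublet estimate, can reverse the sign of $T$. At the original benchmark, $\kappa=0.1$ and $\lambda=0.85$, the value $+0.31$ is replaced by $-0.15$. At leading order in $\theta$, we show that $T$ is negative for all $0<|\lambda|\leq1$ and $0.05\leq\kappa\leq1$, so that this region cannot account for the CDF II value of the W-boson mass. The same calculation gives a nonzero prediction for the one-Higgs-doublet version of the model.
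\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

In composite Higgs models (CHMs)~\cite{Kaplan,Panico}, the Higgs doublet belongs to a multiplet of pseudo-Nambu-Goldstone bosons (PNGBs) of a new strong interaction. The other members of the multiplet may be too heavy to produce directly, and electroweak precision measurements are then among the few ways to test them.

Lattice studies of the $SU(3)$ gauge theory with $N_f=8$ fundamental fermions find a light scalar singlet alongside the PNGBs~\cite{LatKMI,LSD}. Both can be described by a dilaton effective field theory (EFT)~\cite{Golterman,Review}. Appelquist, Ingoldby and Piai used this EFT to build a CHM~\cite{AIP1}, and then extended it to a 2HDM with an inert second doublet~\cite{AIP2}. In the extension, a parameter $\kappa$ sets the mass of the inert doublet and a parameter $\lambda$ breaks custodial symmetry.

The precision parameter $T$~\cite{Peskin} was estimated in Ref.~\cite{AIP2} by inserting the masses of the four lightest new scalars into the formula for a renormalisable inert doublet. That estimate is positive for $|\lambda|\gtrsim1/\sqrt2$, and it was proposed as an explanation of the W mass reported by CDF II~\cite{CDF}. It omits the mixing of the doublet with the triplet PNGBs, loops of the heavy PNGBs, and the nonlinear gauge couplings. Since then the data have sharpened. A recent global fit, which leaves out the CDF value, finds $T=0.02\pm0.05$~\cite{Gfitter}.

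The closest related work known to us is that of Ma and Cacciapaglia on the $SU(4)\times SU(4)/SU(4)$ coset~\cite{Ma}. They identified a parity under which the second doublet and the triplets are odd, gave mass matrices that agree with ours at $\kappa=\lambda=1$, and estimated the oblique parameters of their model. We borrow their parametrisation of the misaligned vacuum. Custodial breaking from misaligned composite doublets is discussed in Ref.~\cite{Mrazek}, and the effects of vector and fermion resonances in Ref.~\cite{Frandsen}. The background-field method we use is standard in chiral perturbation theory~\cite{Gasser}, and the counting of spurions is standard in CHMs~\cite{Panico,Pomarol}.

In this paper, we carry out the one-loop calculation in the full EFT. We first obtain the PNGB mass matrices without expanding in any parameter. We then derive the exact expression for $T$, Eqs.~(\ref{eq:Tdef}), (\ref{eq:TB}) and (\ref{eq:Todd}). At small misalignment it reduces to the elementary formula in Eq.~(\ref{eq:main}), whose sign we determine for every $\kappa$. The estimate of Ref.~\cite{AIP2} is recovered as $\kappa\to0$, but the approach to this limit is slow, and for the parameters of phenomenological interest the omitted terms are as large as those retained.

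\section{The Model}
\label{sec:Model}

The fields are the dilaton $\chi$ and a matrix $\Sigma\in SU(8)$. The Lagrangian density of Ref.~\cite{AIP2} is
\begin{equation}
{\cal L}=\frac12(\partial\chi)^2-V_\Delta(\chi)
+\frac{F_\pi^2}{4}\Big(\frac{\chi}{F_d}\Big)^2\Tr\big[D_\mu\Sigma (D^\mu\Sigma)^\dagger\big]
+\frac{M_\pi^2F_\pi^2}{4}\Big(\frac{\chi}{F_d}\Big)^y\Tr\big[\Sigma+\Sigma^\dagger\big]+{\cal L}_Y-V_f\,.
\label{eq:L}
\end{equation}
We will not need the form of $V_\Delta$. The Yukawa term ${\cal L}_Y$ gives the quarks their masses, and their one-loop contribution to $T$ is that of the standard model (SM).

The first four flavors form a doublet of $SU(2)_L$ and a doublet of $SU(2)_R$. The last four are singlets of both groups, and three of them carry color. We call $E$ and $\bar E$ the projectors onto these two sets. In the upper $4\times4$ block we use two sets of Pauli matrices: $\sigma_i$ acts on the label $(L,R)$, and $\tau_a$ on the doublet index. Products of these matrices are understood to vanish outside the block. The generators of $SU(2)_L$ are $T_L^a=(1+\sigma_3)\tau_a/4$. We also define, for $m=1,\dots,4$,
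\begin{equation}
\Gamma_m=(\sigma_1\tau_a,\ \sigma_2)\,,\qquad
\Gamma'_m=i\sigma_3\Gamma_m=(-\sigma_2\tau_a,\ \sigma_1)\,.
\end{equation}
The matrices that select the two doublets in Ref.~\cite{AIP2} are then $P_1=(\Gamma_3+i\Gamma_4)/4$, $P_2=(\Gamma_1-i\Gamma_2)/4$ and $R_\alpha=i\sigma_3P_\alpha$. The potential is
\begin{align}
V_f=-\frac C4\Big(\frac{\chi}{F_d}\Big)^w\sum_\alpha\Big\{&(1+\kappa)\Big[(1+\lambda)|\Tr P_\alpha\Sigma|^2+(1-\lambda)|\Tr P^\dagger_\alpha\Sigma|^2\Big]\nonumber\\
+&(1-\kappa)\Big[(1+\lambda)|\Tr R_\alpha\Sigma|^2+(1-\lambda)|\Tr R^\dagger_\alpha\Sigma|^2\Big]\Big\}\,.
\end{align}
We take $0<\kappa\leq1$. All four terms have the same sign when $|\lambda|\leq1$, although our formulae do not require this. The model of Ref.~\cite{AIP1} has $\kappa=\lambda=1$.

It is convenient to introduce
\begin{equation}
\epsilon\equiv\frac{2\kappa}{1+\kappa}\,,\qquad r\equiv1-\epsilon\,,\qquad
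z_m\equiv\tfrac14\Tr\Gamma_m\Sigma\,,\qquad z'_m\equiv\tfrac14\Tr\Gamma'_m\Sigma\,.
\end{equation}
Since $|z_3\pm iz_4|^2=|z_3|^2+|z_4|^2\pm2\,{\rm Im}(z_3z_4^*)$, and similarly for $z_1$ and $z_2$, we have
\begin{equation}
V_f=-\frac{C(1+\kappa)}{2}\Big(\frac{\chi}{F_d}\Big)^w\big[Q(z)+r\,Q(z')\big]\,,\qquad
Q(z)\equiv\sum_m|z_m|^2+2\lambda\,{\rm Im}\big(z_3z_4^*-z_1z_2^*\big)\,.
\label{eq:Q}
\end{equation}
Custodial isospin is generated by $\tau_a/2$. Under it, $z_a$ and $z'_a$ are vectors while $z_4$ and $z'_4$ are singlets. The term proportional to $\lambda$ is therefore the third component of an isovector.

\section{The vacuum}
\label{sec:Vacuum}

The inert vacuum of Ref.~\cite{AIP2} has $\langle\chi\rangle=F_d$ and $\langle\Sigma\rangle=\Omega^2$, with $\Omega=\exp(i\theta\Gamma_4/2)$. We write
\begin{equation}
s\equiv\sin\theta\,,\qquad c\equiv\cos\theta\,,\qquad \ell\equiv\lambda s\,,\qquad \mu^2\equiv M_\pi^2/c\,.
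\end{equation}
Stationarity in $\theta$ gives $C(1+\kappa)=2\mu^2F_\pi^2$, and the electroweak scale is $v=\sqrt2F_\pi s$. This vacuum preserves isospin, so that $T=0$ at tree level.

We parametrise the fluctuations by $\Sigma=\Omega\,e^{i\phi}\,\Omega$, where
\begin{align}
\phi={}&\phi_m\Gamma_m+\phi_5\sigma_3+\phi_0(E-\bar E)+\phi_{\bf 15}\nonumber\\
&+H\sigma_1+A_a\sigma_2\tau_a+X_a\tau_a+Y_a\sigma_3\tau_a\nonumber\\
&+B+B^\dagger\,.
\label{eq:phi}
\end{align}
Here $\phi_{\bf 15}$ is traceless and lies in the lower block, while $B=EB\bar E$ is a complex $4\times4$ matrix. The three lines contain $21$, $10$ and $32$ real fields. We call them the even, odd and off-diagonal sectors. In the odd sector, $H$ and $A_a$ make up the inert doublet, and $X_a$ and $Y_a$ are combinations of the $SU(2)_L$ and $SU(2)_R$ triplets.

The matrices $\Gamma_a$ and $\sigma_1$ anticommute with $\Gamma_4$, and so are unchanged by multiplication with $\Omega$ on both sides. The others obey $\Omega\Gamma_4\Omega=c\Gamma_4+isE$ and $\Omega\sigma_2\tau_a\Omega=c\sigma_2\tau_a+is\tau_a$. To the order needed,
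\begin{align}
z_a&=i\phi_a-\tfrac18\Tr\Gamma_a\phi^2\,,&
z_4&=i\big(s+c\phi_4-\tfrac s8\Tr E\phi^2\big)-s\phi_0-\tfrac c8\Tr\Gamma_4\phi^2\,,\nonumber\\
z'_a&=sX_a-icA_a\,,& z'_4&=iH\,.
\label{eq:z}
\end{align}
The only terms of the potential linear in $\phi$ are proportional to $\phi_4$. They cancel at $\chi=F_d$, and away from this value they mix $\phi_4$ with the dilaton. This mixing does not involve $\lambda$.

\section{The spectrum}
\label{sec:Spectrum}

At $\chi=F_d$, the mass term in Eq.~(\ref{eq:L}) contributes $\frac14M_\pi^2F_\pi^2\Tr[(cE+\bar E)\phi^2]$ to the quadratic potential. Adding Eq.~(\ref{eq:Q}) and using Eq.~(\ref{eq:z}), we find
\begin{equation}
\frac{V^{(2)}}{\mu^2F_\pi^2}=\tfrac14\Tr\big[(E+c\bar E-\ell\,\Gamma_3)\phi^2\big]
-\phi_a\phi_a-c^2\phi_4^2-s^2\phi_0^2+2\ell\phi_3\phi_0-r\,Q(z')\,.
\label{eq:V2}
\end{equation}
The remaining ingredients are
\begin{align}
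\tfrac14\Tr\Gamma_3\phi^2&=2\big(\phi_0\phi_3+HX_3-A_1Y_2+A_2Y_1\big)+\tfrac14\Tr B^\dagger\Gamma_3B\,,\\
Q(z')&=c^2A_aA_a+s^2X_aX_a+H^2-2\ell\big(HX_3-cA_1X_2+cA_2X_1\big)\,.
\end{align}
The kinetic term is $\frac14F_\pi^2\Tr(\partial\phi)^2$, and the three sectors do not mix. From here on, squared masses are given in units of $\mu^2$.

In the even sector the two terms in $\ell\phi_3\phi_0$ cancel, and no dependence on $\lambda$ is left. The fields $\phi_a$ are the massless Goldstone bosons. The squared masses of $\phi_5$, $\phi_0$ and $\phi_{\bf 15}$ are $1$, $c(1+c)/2$ and $c$. The field $\phi_4$ and the dilaton mix to form the Higgs boson and a heavy scalar, as in Ref.~\cite{AIP1}.

In the off-diagonal sector, each of the four columns of $B$ has mass matrix $(1+c-\ell\,\Gamma_3)/2$, with eigenvalues
\begin{equation}
b_\pm=\tfrac12(1+c\pm\ell)\,.
\end{equation}

In the odd sector, $Y_3$ has squared mass $1$, and $A_3$ has squared mass $m_A$, where
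\begin{equation}
m_A\equiv1-rc^2\,,\qquad m_X\equiv1-rs^2\,.
\end{equation}
The charged fields, in either of the bases $(A_1,X_2,Y_2)$ and $(A_2,-X_1,-Y_1)$, and the neutral fields $(H,X_3)$ have mass matrices
\begin{equation}
\cM_+=\begin{pmatrix}m_A&-\ell rc&\ell\\-\ell rc&m_X&0\\ \ell&0&1\end{pmatrix},\qquad
\cM_0=\begin{pmatrix}\epsilon&-\ell\epsilon\\-\ell\epsilon&m_X\end{pmatrix}.
\label{eq:M}
\end{equation}
We denote the eigenvalues of $\cM_+$ by $m_i$, with orthonormal eigenvectors $(u_i^A,u_i^X,u_i^Y)$. Those of $\cM_0$ are $n_j$, with eigenvectors $(e_j^H,e_j^X)$. Both lists are in increasing order, so that $m_1$, $n_1$ and $m_A$ belong to the particles $H^\pm$, $H^0$ and $A^0$.

For $|\lambda|\leq1$, the matrix $\cM_0$ and the eigenvalues $b_\pm$ are positive. The matrix $\cM_+$ is positive if and only if
\begin{equation}
\ell^2\left(1+\frac{r^2c^2}{m_X}\right)<m_A\,.
\end{equation}
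We assume throughout that there are no tachyons.

For $\kappa\sim\theta^2\ll1$, Eq.~(\ref{eq:M}) gives $m_1\simeq2\kappa+\theta^2(1-2\lambda^2)$, $n_1\simeq2\kappa$ and $m_A\simeq2\kappa+\theta^2$, in agreement with Ref.~\cite{AIP2}. The dependence of $m_1$ on $\lambda$ comes entirely from mixing with the triplets. At $\kappa=\lambda=1$, the odd sector has three states at each of the values $1\pm s$, and four at $1$. This is the pattern in Table II of Ref.~\cite{AIP1}.

\section{Electroweak precision observables}
\label{sec:EW}

\subsection{Vacuum polarisation at zero momentum}

We work at zeroth order in the hypercharge coupling $g'$, and return to the leading $g'^2$ effect in Sec.~\ref{sec:data}. We introduce a constant background $W_\mu T^a_L$, with $a$ fixed and with the coupling $g$ absorbed into $W_\mu$. Let $\frac12\Pi_aW_\mu W^\mu$ be the resulting one-loop term of the effective Lagrangian. Then $\alpha T=g^2(\Pi_1-\Pi_3)/m_W^2$, which we write as
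\begin{equation}
T=\frac{\mu^2}{16\pi s_W^2m_W^2}\,\cT\,,\qquad \cT\equiv\frac{64\pi^2}{\mu^2}(\Pi_1-\Pi_3)=\cT_{\rm odd}+\cT_B\,.
\label{eq:Tdef}
\end{equation}
The last equality anticipates that only the odd and off-diagonal sectors contribute.

With $U=e^{i\phi}$, and using $\Omega^\dagger\sigma_3\Omega=c\sigma_3+s\sigma_1$, the covariant derivative is
\begin{equation}
\Omega^\dagger(D_\mu\Sigma)\Omega^\dagger=\partial_\mu U-i[{\cal V}_\mu,U]-i\{{\cal A}_\mu,U\}\,,\qquad
{\cal V}_\mu=\tfrac14W_\mu(1+c\sigma_3)\tau_a\,,\quad{\cal A}_\mu=\tfrac s4W_\mu\Gamma_a\,.
\end{equation}
Defining $\nabla_\mu\phi=\partial_\mu\phi-i[{\cal V}_\mu,\phi]$, we obtain
\begin{equation}
\Tr\big[D_\mu\Sigma(D^\mu\Sigma)^\dagger\big]=\Tr\Big(4{\cal A}^2-4{\cal A}\cdot\nabla\phi+(\nabla\phi)^2+[{\cal A},\phi]^2\Big)+O(\phi^3)\,.
\label{eq:kin}
\end{equation}

Commutators with $\tau_a$, $\sigma_3\tau_a$ and $\Gamma_a$ lead to no mixing among the three sectors in Eq.~(\ref{eq:kin}). The term linear in $\phi$ contains only the four fields $\phi_m$, for an arbitrary gauge field. Hence the fluctuations of the dilaton and of the gauge fields mix only with the even sector. The quadratic action of this enlarged block does not contain $\lambda$. In an isospin-invariant background gauge, its loops and those of the ghosts contribute equally to $\Pi_1$ and $\Pi_3$. The same holds for tadpole diagrams, because the only scalars that couple linearly to $W_\mu W^\mu$ are $\phi_4$ and $\chi$, and these couplings are independent of $a$. It follows that $\cT$ does not depend on $y$, $w$, $F_d$ or $V_\Delta$.

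In each of the other two sectors, the canonically normalised real fields $\psi$ have Lagrangian density
\begin{equation}
\tfrac12(\partial_\mu\psi+W_\mu K^a\psi)^2-\tfrac12W_\mu W^\mu\,\psi^TN^a\psi-\tfrac12\mu^2\psi^T\cM\psi\,,
\end{equation}
where
\begin{equation}
K^a\phi=-\tfrac i4\big[(1+c\sigma_3)\tau_a,\phi\big]\,,\qquad N^a\phi=\tfrac{s^2}{16}\big[\Gamma_a,[\Gamma_a,\phi]\big]\,.
\end{equation}
The matrix $N^a$ has no counterpart in a renormalisable theory. We expand the Euclidean determinant to second order in $W_\mu$. With $k=iK^a$ and $D=(p^2+\mu^2\cM)^{-1}$, this gives
\begin{equation}
\Pi_a=\int\!\frac{d^dp}{(2\pi)^d}\,\Tr\Big[(k^2-N^a)D-\frac2d\,p^2\,kDkD\Big]\,.
\end{equation}
In dimensional regularisation, a single propagator of squared mass $\mu^2m$ integrates to $J(m)=\mu^2m(\ln m-d_0)/16\pi^2$, where the constant $d_0$ contains the pole. For two propagators, a Feynman parameter and an integration by parts give
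\begin{equation}
\frac2d\int\!\frac{d^dp}{(2\pi)^d}\frac{p^2}{(p^2+\mu^2m)(p^2+\mu^2n)}=\int_0^1\!dx\,J\big(xm+(1-x)n\big)=\frac{J(m)+J(n)}{2}-\frac{\mu^2f(m,n)}{32\pi^2}\,.
\end{equation}
Here $f$ is the usual function
\begin{equation}
f(m,n)\equiv\frac{m+n}{2}-\frac{mn}{m-n}\ln\frac mn=\frac12\int_0^\infty\!dt\;t^2\Big(\frac1{t+m}-\frac1{t+n}\Big)^2\,,
\label{eq:f}
\end{equation}
which behaves as $(m-n)^2/6m$ for nearly equal arguments. In a basis in which $\cM$ is diagonal, each sector therefore contributes to $\cT$ the amount
\begin{equation}
2\sum_{I,J}\Big(|K^1_{IJ}|^2-|K^3_{IJ}|^2\Big)f(\cM_{II},\cM_{JJ})-4\Tr\Big[(N^1-N^3)\,\cM\,(\ln\cM-d_0)\Big]\,.
\label{eq:master}
\end{equation}

\subsection{The complete one-loop result}

We begin with the off-diagonal sector. Commutators act on $B$ by left multiplication, so that $N^a=s^2/16$ for every $a$, and the second term of Eq.~(\ref{eq:master}) vanishes. The first term involves only the part of $K^a$ that anticommutes with $\Gamma_3$. Up to a phase, this part is $\tau_1/4$ for $a=1$ and $c\sigma_3\tau_3/4$ for $a=3$. Their squares have traces $1/4$ and $c^2/4$. There are four columns, each of them complex, and so
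\begin{equation}
\cT_B=4s^2f(b_+,b_-)\,.
\label{eq:TB}
\end{equation}
This contribution, three quarters of which comes from colored scalars, is positive and independent of $\kappa$.

In the odd sector, we use the name of each field also for its basis vector. The commutators give
\begin{align}
2K^a:\quad &X_b\to\varepsilon_{abc}(X_c+cY_c)\,,\qquad Y_b\to\varepsilon_{abc}(Y_c+cX_c)\,,\nonumber\\
&A_b\to\varepsilon_{abc}A_c-c\,\delta_{ab}H\,,\qquad H\to cA_a\,,
\end{align}
where a factor $c$ that is not an index stands for $\cos\theta$. Thus $2K^1$ sends $A_2$ to $A_3$ and annihilates $X_1$ and $Y_1$. It maps $(A_1,X_2,Y_2)$ to $(H,X_3,Y_3)$ by the matrix ${\bf K}$ below. The operator $2K^3$ connects $H$ to $A_3$ with strength $c$, and maps the first charged basis to the second by $1+c\,{\bf S}$:
\begin{equation}
{\bf K}=\begin{pmatrix}-c&0&0\\0&1&c\\0&c&1\end{pmatrix},\qquad
{\bf S}=\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix}.
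\end{equation}

The matrix $N^a$ is $s^2/4$ times the projector onto the directions that anticommute with $\Gamma_a$. These are $A_a$, $Y_a$ and the two $X_b$ with $b\neq a$. For any matrix $O$,
\begin{equation}
4\Tr\big[(N^1-N^3)O\big]=s^2\big(O_{X_3X_3}-O_{X_1X_1}+O_{Y_1Y_1}-O_{Y_3Y_3}+O_{A_1A_1}-O_{A_3A_3}\big)\,.
\label{eq:N}
\end{equation}
This vanishes for $O=1$. It also vanishes for $O=\cM$, because the diagonal entries of the mass matrix respect isospin. The divergence $d_0$ drops out, and Eq.~(\ref{eq:master}) becomes
\begin{align}
\cT_{\rm odd}={}&\sum_{i,j}\Big[c\,u_i^Ae_j^H-(u_i^X+c\,u_i^Y)e_j^X\Big]^2f(m_i,n_j)
+\sum_i\Big[(c\,u_i^X+u_i^Y)^2f(m_i,1)+(u_i^A)^2f(m_i,m_A)\Big]\nonumber\\
&-c^2\sum_{i,k}\big(u_i^Xu_k^Y+u_i^Yu_k^X\big)^2f(m_i,m_k)-c^2\sum_j(e_j^H)^2f(n_j,m_A)\nonumber\\
&-s^2\Big[\sum_j(e_j^X)^2\,n_j\ln n_j+\sum_i\big(1-2(u_i^X)^2\big)m_i\ln m_i-m_A\ln m_A\Big]\,.
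\label{eq:Todd}
\end{align}
Equations~(\ref{eq:Tdef}), (\ref{eq:TB}) and (\ref{eq:Todd}) are exact in $\theta$, $\kappa$ and $\lambda$, and vanish at $\lambda=0$. The estimate of Ref.~\cite{AIP2} amounts to keeping only the lightest states, dropping the last line, and setting $c=u_1^A=e_1^H=1$:
\begin{equation}
\cT_{\rm inert}=f(m_1,n_1)+f(m_1,m_A)-f(n_1,m_A)\,.
\label{eq:inert}
\end{equation}

There is also no finite counterterm at this order. The difference $\Pi_1-\Pi_3$ carries isospin two, while by Eq.~(\ref{eq:Q}) the coupling $C\lambda$ carries isospin one. At least two insertions of this coupling are needed. In the EFT, $C/F_\pi^2\sim M_\pi^2$ counts as $O(p^2)$, so a local operator with two insertions and two covariant derivatives is $O(p^6)$. The loops above are $O(p^4)$, and they form the entire leading prediction for $T$ at $g'=0$.

\subsection{Small misalignment}

Individual terms of Eq.~(\ref{eq:Todd}) are $O(s^2)$, while their sum is $O(s^4)$. To make the cancellation explicit, we use the resolvent $G=(t+\cM)^{-1}$. Equation~(\ref{eq:f}), and the vanishing of Eq.~(\ref{eq:N}) for $O=1$ and $O=\cM$, imply
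\begin{equation}
\cT_{\rm odd}=\int_0^\infty\!dt\,\Big\{\frac{t^2}{2}\,\cN-4t\,\Tr\big[(N^1-N^3)G\big]\Big\}\,,\qquad
\cN\equiv2\big\|[K^1,G]\big\|^2-2\big\|[K^3,G]\big\|^2\,,
\label{eq:int}
\end{equation}
where $\|\cdot\|^2$ is the sum of the squared entries. We define
\begin{gather}
G_A=\frac1{t+m_A}\,,\quad G_X=\frac1{t+m_X}\,,\quad G_Y=\frac1{t+1}\,,\quad\delta=G_X-G_Y=rs^2G_XG_Y\,,\nonumber\\
G_+=\frac{1}{t+m_A-\ell^2(r^2c^2G_X+G_Y)}\,,\qquad G_0=\frac1{t+\epsilon-\ell^2\epsilon^2G_X}\,,\nonumber\\
\xi=\ell rc\,G_X\,,\quad\eta=-\ell\,G_Y\,,\quad\zeta=\ell\epsilon\,G_X\,,\quad\rho_1=\xi+c\eta\,,\quad\rho_2=c\xi+\eta\,.
\end{gather}
The resolvents in the charged basis and in the basis $(H,X_3,Y_3)$ are
\begin{equation}
{\bf G}_+={\rm diag}(0,G_X,G_Y)+G_+(1,\xi,\eta)^T(1,\xi,\eta)\,,\qquad
{\bf G}_0={\rm diag}(0,G_X,G_Y)+G_0(1,\zeta,0)^T(1,\zeta,0)\,.
\end{equation}
It follows that
\begin{align}
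4\Tr\big[(N^1-N^3)G\big]={}&s^2\big[G_0\zeta^2+G_+(\eta^2-\xi^2)+G_+-G_A\big]\,,\\
2\big\|[K^1,G]\big\|^2={}&\|{\bf K}{\bf G}_+-{\bf G}_0{\bf K}\|^2+(G_+-G_A)^2+G_+^2(\xi^2+\eta^2)\,,\\
2\big\|[K^3,G]\big\|^2={}&2c^2\Big[G_+^2(\xi^2+\eta^2)+\big(\delta-G_+(\eta^2-\xi^2)\big)^2\Big]+c^2\Big[(G_0-G_A)^2+G_0^2\zeta^2\Big]\,,
\end{align}
with
\begin{equation}
{\bf K}{\bf G}_+-{\bf G}_0{\bf K}=\begin{pmatrix}
c(G_0-G_+)&-cG_+\xi-G_0\zeta&-cG_+\eta-cG_0\zeta\\
G_+\rho_1+cG_0\zeta&G_+\rho_1\xi-G_0\zeta^2&-c\delta+G_+\rho_1\eta-cG_0\zeta^2\\
G_+\rho_2&c\delta+G_+\rho_2\xi&G_+\rho_2\eta\end{pmatrix}.
\end{equation}
Collecting the terms quadratic in $\xi$, $\eta$ and $\zeta$ into $\cN_1$, we find the exact decomposition $\cN=\cN_1+\cN_2+\cN_3$, where
\begin{align}
\cN_1={}&2(G_+\rho_1+cG_0\zeta)^2+s^2\big(2G_+^2\eta^2+G_0^2\zeta^2\big)\,,\nonumber\\
\cN_2={}&c^2(G_+-G_0)^2+(G_+-G_A)^2-c^2(G_0-G_A)^2\,,\nonumber\\
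\cN_3={}&(G_+\rho_1\xi-G_0\zeta^2)^2+(c\delta-G_+\rho_1\eta+cG_0\zeta^2)^2+(c\delta+G_+\rho_2\xi)^2\nonumber\\
&+(G_+\rho_2\eta)^2-2c^2\big(\delta-G_+(\eta^2-\xi^2)\big)^2\,.
\end{align}
The combination $G_+\rho_1+cG_0\zeta=c\ell\,[\epsilon G_X(G_0-G_+)+G_+\delta]$ is $O(s^3)$. The terms of order $s^2$ have thus cancelled for every $t$. Decoupling requires this cancellation, which checks the signs in Eq.~(\ref{eq:M}) against those of the gauge couplings.

We now expand in $s$ at fixed $\kappa$ and $\lambda$. The integrand is smooth in $s$ and falls as $1/t^2$, uniformly for small $s$, so we may expand under the integral. Let $G_\epsilon=1/(t+\epsilon)$. To leading order, $\rho_1=\rho_2=\xi+\eta=-\zeta$, and
\begin{equation}
G_+-G_A\simeq\ell^2(1+r^2)G_\epsilon^2G_Y\,,\qquad G_+-G_0\simeq r(2\ell^2G_Y-s^2)G_\epsilon^2\,.
\end{equation}
At order $s^4$ we then have
\begin{align}
\cN_1&=s^2\ell^2(2+\epsilon^2)\,G_\epsilon^2G_Y^2\,,\nonumber\\
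\cN_2&=2(G_+-G_0)(G_+-G_A)=2r(1+r^2)\,\ell^2(2\ell^2G_Y-s^2)\,G_\epsilon^4G_Y\,,\nonumber\\
\cN_3&=-4G_\epsilon\zeta\eta\,(\delta-G_\epsilon\zeta\xi)=4r\epsilon\,\ell^2(s^2-\epsilon\ell^2G_\epsilon)\,G_\epsilon G_Y^4\,,\nonumber\\
4\Tr\big[(N^1-N^3)G\big]&=s^2\ell^2\big[2\epsilon\,G_\epsilon G_Y^2+(1+r^2)\,G_\epsilon^2G_Y\big]\,.
\end{align}
In terms of $I^k_{pq}\equiv\int_0^\infty dt\,t^kG_\epsilon^pG_Y^q$, Eq.~(\ref{eq:int}) becomes
\begin{equation}
\frac{\cT_{\rm odd}}{s^4}=\lambda^2\Big[\frac{2+\epsilon^2}{2}I^2_{22}-r(1+r^2)I^2_{41}+2r\epsilon I^2_{14}-2\epsilon I^1_{12}-(1+r^2)I^1_{21}\Big]
+2r\lambda^4\Big[(1+r^2)I^2_{42}-\epsilon^2I^2_{24}\Big]\,.
\label{eq:brackets}
\end{equation}
With $L\equiv\ln(1/\epsilon)$, partial fractions give
\begin{align}
I^2_{22}&=\frac{1+\epsilon}{r^2}-\frac{2\epsilon L}{r^3}\,,&
I^2_{41}&=\frac1{3r\epsilon}+\frac3{2r^2}+\frac\epsilon{r^3}-\frac L{r^4}\,,\nonumber\\
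I^1_{12}&=\frac1r-\frac{\epsilon L}{r^2}\,,&
I^2_{14}&=-\frac1{3r}+\frac3{2r^2}-\frac1{r^3}+\frac{\epsilon^2L}{r^4}\,,\nonumber\\
I^1_{21}&=\frac L{r^2}-\frac1r\,,&
I^2_{42}&=\frac{I^2_{24}}{\epsilon}=\frac1{3r^2\epsilon}+\frac4{r^4}-\frac{2(1+\epsilon)L}{r^5}\,.
\end{align}
The logarithms cancel in the first bracket of Eq.~(\ref{eq:brackets}), which equals $-(2-2\epsilon+3\epsilon^2)/3\epsilon$. The second bracket equals $r(2+\epsilon^2)I^2_{42}$, because $1+r^2-\epsilon^3=r(2+\epsilon^2)$. Adding $\cT_B\simeq\frac23\lambda^2s^4$, we arrive at
\begin{equation}
\boxed{\;T=\frac{\mu^2s^4}{16\pi s_W^2m_W^2}\;\frac{\lambda^2}{3\epsilon}\,\Big[2(2+\epsilon^2)\,\Phi(\epsilon)\,\lambda^2-2r^2-\epsilon^2\Big]+O(s^6)\,,\;}
\label{eq:main}
\end{equation}
where
\begin{equation}
\Phi(\epsilon)\equiv3\epsilon r^2I^2_{42}=1+\frac{12\epsilon}{r^2}-\frac{6\epsilon(1+\epsilon)}{r^3}\ln\frac1\epsilon
=3r^2\int_0^\infty\!\frac{u^2\,du}{(1+u)^4(1+\epsilon u)^2}\,.
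\label{eq:Phi}
\end{equation}
The expansion is useful when $s^2\ll\epsilon$. For smaller $\kappa$, Eq.~(\ref{eq:Todd}) should be used.

As $\epsilon\to0$ we have $\Phi\to1$, and $\cT\to2\lambda^2(2\lambda^2-1)s^4/3\epsilon$. This agrees with Eq.~(26) of Ref.~\cite{AIP2} in the same limit. However, the first correction to $\Phi$ is $-6\epsilon(L-2)$, and already $\Phi=0.25$ at $\kappa=0.1$. The reason is visible in $\cN_2$. The positive term, proportional to $\lambda^4$, comes from two exchanges of a heavy triplet, each carrying a propagator $G_Y$. The 2HDM replaces these propagators by constants, although the loop integral converges only slowly above the mass of the doublet.

According to Eq.~(\ref{eq:main}), $T$ is negative precisely when $0<\lambda^2<\lambda_0^2$, where
\begin{equation}
\lambda_0^2(\kappa)=\frac{2+\epsilon^2/r^2}{2(2+\epsilon^2)}\times\frac{r^2}{\Phi(\epsilon)}\,.
\label{eq:l0}
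\end{equation}
Both factors increase with $\epsilon$. For the second, this follows from the integral in Eq.~(\ref{eq:Phi}). The logarithmic derivative of the first is $2\epsilon\,[(2r^3+\epsilon^2r)^{-1}-(2+\epsilon^2)^{-1}]$, which is positive because $0<r<1$. Hence $\lambda_0^2$ rises monotonically, from $1/2$ at $\kappa=0$ to infinity at $\kappa=1$.

At $\kappa=0.05$ we have $\epsilon=2/21$ and $\Phi=0.40916$, so that $\lambda_0^2=363/(886\,\Phi)=1.001$. We conclude that, at leading order in $\theta$,
\begin{equation}
T<0\qquad\text{for all}\quad0<|\lambda|\leq1\quad\text{and}\quad0.05\leq\kappa\leq1\,.
\label{eq:sign}
\end{equation}
For $\kappa=0.1$ and $0.2$, the change of sign occurs at $\lambda_0=1.17$ and $1.45$, far above the value $1/\sqrt2$.

The point $\kappa=1$ provides a check of the integrals, since the mass matrices can be diagonalised by inspection. The charged eigenvectors are $(0,1,0)$ and $(1,0,\pm1)/\sqrt2$, and the neutral ones are $(1,\mp1)/\sqrt2$. Equation~(\ref{eq:Todd}) then gives
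\begin{equation}
\cT\big|_{\kappa=1}=\frac{3s^2}{2}\sum_\pm\Big[f(1,1\pm\ell)-(1\pm\ell)\ln(1\pm\ell)\Big]+4s^2f(b_+,b_-)
\simeq\Big(\frac12-\frac32+\frac23\Big)\lambda^2s^4\,.
\label{eq:k1}
\end{equation}
This matches Eq.~(\ref{eq:main}), as $\Phi(1)=0$. For the model of Ref.~\cite{AIP1}, it predicts
\begin{equation}
T\simeq-\frac{M_\pi^2\sin^4\theta}{48\pi s_W^2m_W^2}\,.
\end{equation}
The spectrum of that model was described in terms of custodial multiplets. Its masses are indeed degenerate in that pattern, but its mixing angles break isospin, and $T$ does not vanish.

\subsection{Comparison with data}
\label{sec:data}

We take $M_\pi=4$ TeV, $m_W=80.4$ GeV and $s_W^2=0.23$, as in Ref.~\cite{AIP2}, and $s^2=0.03$, which corresponds to $\theta\simeq0.17$ and $F_\pi\simeq1$ TeV. Then $T=217.4\,\cT$. Table~\ref{tab:T} shows the result of substituting three choices of $\kappa$ and $\lambda$ into our formulae. The first is the example singled out in Ref.~\cite{AIP2}, and the last is the model of Ref.~\cite{AIP1}.

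\begin{table}[h]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|cc|ccc|c|c|c|}
\hline\hline
$\kappa$&$\lambda$&$M_{H^\pm}$&$M_{H^0}$&$M_{A^0}$&$T$, Eq.~(\ref{eq:inert})&$T$, complete&$T$, Eq.~(\ref{eq:main})\\
\hline
0.1&0.85&1.63&1.71&1.83&$+0.31$&$-0.155$&$-0.168$\\
0.02&0.85&0.64&0.80&1.05&$+1.13$&$-0.022$&$-0.076$\\
1&1&3.66&3.66&4.03&$0$&$-0.065$&$-0.065$\\
\hline\hline
\end{tabular}
\caption{Masses (in TeV) and the one-loop $T$ parameter at $g'=0$. The last three columns give the inert-doublet estimate, the complete result from Eqs.~(\ref{eq:TB}) and (\ref{eq:Todd}), and its leading term in $\theta$. The condition $s^2\ll\epsilon$ for the last column fails in the second row.}
\label{tab:T}
\end{table}

To make the first row easy to verify, we record its ingredients. The eigenvalues are $m_i=(0.163137,\,0.982452,\,1.036229)$, $n_j=(0.180916,\,0.976356)$ and $m_A=0.206364$. The three lines of Eq.~(\ref{eq:Todd}) are $0.023359$, $-0.022938$ and $-0.001570$, while $\cT_B=0.000437$. For the second row the three lines are $0.039284$, $-0.036924$ and $-0.002901$, with the same $\cT_B$.

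At order $g'^2$ the even sector also contributes, because the Higgs coupling to W and Z bosons is $k_V$ times its SM value. The leading logarithm is known~\cite{Barbieri}:
\begin{equation}
T_h\simeq-\frac{3(1-k_V^2)}{8\pi\cos^2\theta_W}\ln\frac{\Lambda}{m_h}\,.
\end{equation}
With $k_V\simeq0.98$~\cite{AIP1} and $\Lambda\sim M_\pi$, this adds about $-0.02$ to each entry. It is negative, and so reinforces Eq.~(\ref{eq:sign}).

Accommodating the CDF II measurement requires $T$ between about $0.1$ and $0.3$~\cite{AIP2}. The first row of Table~\ref{tab:T} lies at the top of this range according to Eq.~(\ref{eq:inert}), but the complete result has the opposite sign.

The fit of Ref.~\cite{Gfitter}, with $U=0$, gives $S=0.01\pm0.07$ and $T=0.02\pm0.05$, with correlation $0.94$. We leave $S$ free, since it receives a local contribution at $O(p^4)$. After adding $T_h$, the three rows lie about four, one and two standard deviations below the central value of $T$, not counting theoretical uncertainties. The second row shows that the correction can also relax a constraint. This point has a charged scalar well below $1$ TeV, and Eq.~(\ref{eq:inert}) would exclude it by a wide margin. Requiring $S\geq0$ would tighten all three comparisons. At fixed $v$, $M_\pi/F_\pi$, $\kappa$ and $\lambda$, the leading term in Eq.~(\ref{eq:main}) falls as $1/M_\pi^2$.

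\section{Discussion}
\label{sec:Discussion}

We computed the contribution of the composite scalars to $T$ at one loop in the full dilaton EFT of Ref.~\cite{AIP2}. It is finite and introduces no new parameter. It depends on neither the dilaton potential nor the scaling dimensions $y$ and $w$. The triplets and the colored PNGBs matter even when the second doublet is several times lighter than they are. At leading order in $\theta$, a positive $T$ requires either $|\lambda|>1$ or $\kappa<0.05$, and in every case $\lambda^2>1/2$.

Our result is the leading term of the EFT expansion, and we have not bounded the next one. For the lattice parameters used here, the naive expansion parameter $N_fM_\pi^2/(4\pi F_\pi)^2$ is about $0.8$. Two-loop diagrams and $O(p^6)$ operators could therefore change the numbers appreciably, as could mixed effects of $\lambda$ with the top Yukawa and hypercharge couplings. The inert-doublet estimate is subject to the same limitations, in addition to omitting the one-loop terms found here.

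We have also treated the inert vacuum only as a local minimum. The quartic 2HDM potential is bounded below only if $\beta_3+\sqrt{\beta_1\beta_2}\geq0$~\cite{Deshpande}, in the notation of Ref.~\cite{AIP2}. For the couplings in Table II of that paper, this fails when $\lambda^2>\frac12+m_h^2F_\pi^2/(v^2M_\pi^2)\simeq0.52$. This range includes $\lambda=0.85$ and nearly all of the region with positive $T$. Whether the full potential has a deeper, charge-breaking minimum there depends on terms beyond quartic order, including those in $V_\Delta$. We leave this question open.

\begin{thebibliography}{99}

\bibitem{Kaplan} D.~B.~Kaplan and H.~Georgi, Phys. Lett. B {\bf 136}, 183 (1984).

\bibitem{Panico} G.~Panico and A.~Wulzer, Lect. Notes Phys. {\bf 913}, 1 (2016), arXiv:1506.01961.

\bibitem{LatKMI} Y.~Aoki {\it et al.} (LatKMI), Phys. Rev. D {\bf 89}, 111502 (2014), arXiv:1403.5000.

\bibitem{LSD} T.~Appelquist {\it et al.} (LSD), Phys. Rev. D {\bf 99}, 014509 (2019), arXiv:1807.08411.

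\bibitem{Golterman} M.~Golterman and Y.~Shamir, Phys. Rev. D {\bf 94}, 054502 (2016), arXiv:1603.04575.

\bibitem{Review} T.~Appelquist, J.~Ingoldby and M.~Piai, Universe {\bf 9}, 10 (2023), arXiv:2209.14867.

\bibitem{AIP1} T.~Appelquist, J.~Ingoldby and M.~Piai, Phys. Rev. Lett. {\bf 126}, 191804 (2021), arXiv:2012.09698.

\bibitem{AIP2} T.~Appelquist, J.~Ingoldby and M.~Piai, Nucl. Phys. B {\bf 983}, 115930 (2022), arXiv:2205.03320.

\bibitem{Peskin} M.~E.~Peskin and T.~Takeuchi, Phys. Rev. D {\bf 46}, 381 (1992).

\bibitem{CDF} T.~Aaltonen {\it et al.} (CDF), Science {\bf 376}, 170 (2022).

\bibitem{Gfitter} Y.~Fischer {\it et al.} (Gfitter), ``The Higgs boson through the lens of electroweak precision data,'' arXiv:2607.09861.

\bibitem{Ma} T.~Ma and G.~Cacciapaglia, JHEP {\bf 03}, 211 (2016), arXiv:1508.07014.

\bibitem{Mrazek} J.~Mrazek, A.~Pomarol, R.~Rattazzi, M.~Redi, J.~Serra and A.~Wulzer, Nucl. Phys. B {\bf 853}, 1 (2011), arXiv:1105.5403.

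\bibitem{Frandsen} M.~T.~Frandsen and M.~Rosenlyst, JHEP {\bf 03}, 222 (2023), arXiv:2207.01465.

\bibitem{Gasser} J.~Gasser and H.~Leutwyler, Nucl. Phys. B {\bf 250}, 465 (1985).

\bibitem{Pomarol} A.~Pomarol and J.~Serra, Phys. Rev. D {\bf 78}, 074026 (2008), arXiv:0806.3247.

\bibitem{Barbieri} R.~Barbieri, B.~Bellazzini, V.~S.~Rychkov and A.~Varagnolo, Phys. Rev. D {\bf 76}, 115008 (2007), arXiv:0706.0432.

\bibitem{Deshpande} N.~G.~Deshpande and E.~Ma, Phys. Rev. D {\bf 18}, 2574 (1978).

\end{thebibliography}

\end{document}
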